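\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Id}{{\rm Id}}

\title{\textbf{The Birational Geometry of Tight Frames}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Modulo rotations, the variety of unit norm tight frames is of general type, Calabi--Yau or Fano.
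We determine which case occurs for every size. The variety of frames is rationally connected
except for two infinite series and eight sporadic sizes, where no rational parametrization exists.
It is rational as soon as the dimension and the excess are at least~$14$.
\end{abstract}

\section{Introduction}

A {\em finite unit norm tight frame}, or {\em funtf}, is an $n \times r$-matrix
$V = ({\bf v}_1,\ldots,{\bf v}_r)$ with
\begin{equation}
\label{eq:funtf}
V V^T = \frac{r}{n}\cdot \Id_n \qquad \hbox{and} \qquad {\bf v}_i^T {\bf v}_i = 1
\quad \hbox{for } i = 1,\ldots,r.
\end{equation}
The complex solutions form the {\em funtf variety} $\cF_{r,n}$. Its dimension was found in
\cite{DS, Str}, its irreducibility is the subject of \cite{CMS}, and its algebraic matroid is studied in \cite{BFR}.
Oeding, Robeva and Sturmfels \cite{ORS} used it to define the {\em fradeco variety}
$\mathcal{T}_{r,n,d}$, the closure of the set of symmetric tensors
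$\sum_i \lambda_i {\bf v}_i^{\otimes d}$ with $V \in \cF_{r,n}$.

Tensors of rank $r$ and orthogonally decomposable tensors can be parametrized by rational functions.
For fradeco tensors one first has to solve (\ref{eq:funtf}). The general methods for doing so,
in \cite{CFMPS}, \cite[\S 2]{ORS} and \cite{Str}, all extract square roots. For this reason the computations
in \cite[\S 5]{ORS} work with a description that is partly implicit, and with sample points over number fields.
It is natural to ask whether the square roots can be avoided. This is a question about the birational type of $\cF_{r,n}$.

Let $m = r-n$ be the {\em excess} of the frame. If $m \leq 1$ or $(r,n) = (4,2)$, then $\cF_{r,n}$ is reducible,
with explicitly known components \cite[\S 2]{ORS}. So we assume throughout that
$$ n \geq 2, \qquad m \geq 2 \qquad \hbox{and} \qquad r \geq 5. $$
The rotation group acts freely on $\cF_{r,n}$. The quotient
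$\cQ_{r,n} = \cF_{r,n}/\SO_n$ has dimension $\mu = (n-1)(m-1)$. Its points are the oriented row spaces
of frames. Taking orthogonal complements gives an isomorphism $\cQ_{r,n} \simeq \cQ_{r,m}$, so it suffices to
treat $n \leq m$. We set
\begin{equation}
\label{eq:kappa}
\gamma = (n-2)(m-3)-4, \qquad
e = \begin{cases} 1 & \hbox{for $n$ even,} \\ 2 & \hbox{for $n$ odd,} \end{cases}
\qquad \kappa = \frac{e \gamma}{2} + 1 .
\end{equation}

\begin{theorem}
\label{thm:main}
Let $n \leq m$. The variety $\cQ_{r,n}$ has a normal projective compactification $\overline{\cQ}_{r,n}$ with
log terminal singularities. Its boundary $D$ is an ample $\QQ$-Cartier divisor, and its canonical class is $-\kappa D$.
The variety $\overline{\cQ}_{r,n}$ is
\begin{itemize}
\item[(a)] of general type if $\,n = 2$ or $(r,n) \in \{(6,3), (7,3), (8,3)\}$;
\item[(b)] Calabi--Yau if $\,(r,n) \in \{(8,4), (9,3)\}$;
\item[(c)] Fano in all other cases.
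\end{itemize}
\end{theorem}

Here Calabi--Yau means that the canonical class is trivial and the singularities are canonical.
Table \ref{tab:kappa} shows $\kappa$ in small cases. For the funtf variety itself we obtain:

\begin{corollary}
\label{cor:rc}
The variety $\cF_{r,n}$ is rationally connected, unless $n = 2$ or $m = 2$ or
\begin{equation}
\label{eq:list}
(r,n) \,\in\, \bigl\{ (6,3),\, (7,3),\, (7,4),\, (8,3),\, (8,4),\, (8,5),\, (9,3),\, (9,6) \bigr\}.
\end{equation}
In these exceptional cases it is not rationally connected, and hence not unirational.
\end{corollary}

\begin{table}[h]
\[
\begin{array}{|c|c|c|c|c|c|c|c|} \hline
 & r=5 & 6 & 7 & 8 & 9 & 10 & 11 \\ \hline
n=2 & -1 & -1 & -1 & -1 & -1 & -1 & -1 \\ \hline
n=3 & & -3 & -2 & -1 & 0 & 1 & 2 \\ \hline
n=4 & & & & 0 & 1 & 2 & 3 \\ \hline
n=5 & & & & & & 3 & 6 \\ \hline
\end{array}
\]
\caption{\label{tab:kappa} The integer $\kappa$, whose sign gives the birational type of $\cQ_{r,n}$}
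\end{table}

\begin{example} \rm
Let $n=2$ and write $z_j = v_{1j} + \sqrt{-1}\,v_{2j}$. Then (\ref{eq:funtf}) becomes
$\sum z_j^2 = \sum z_j^{-2} = 0$. For a real frame, the $z_j^2$ are the edges of a closed equilateral polygon.
Borcea \cite{Bor} showed that planar polygon spaces have Calabi--Yau complexifications, and this is the closest
predecessor of Theorem~\ref{thm:main} known to us. The surface $\cQ_{5,2}$, found to have degree $80$
in \cite[\S 2]{ORS}, is a $16$-fold cover of the pentagon space. It is of general type.
\hfill $\diamondsuit$
\end{example}

The paper is structured as follows. Section \ref{sec2} constructs $\overline{\cQ}_{r,n}$ and computes its canonical class.
As a by-product we obtain a formula for the degree of $\cF_{r,n}$. The main difficulty is to control the singularities of $\overline{\cQ}_{r,n}$.
In Section \ref{sec3} we use eigensteps to turn this into a problem about a hyperplane arrangement, which we solve.
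Section \ref{sec4} completes the proof of Theorem~\ref{thm:main}. In Section \ref{sec5} we show that
$\cF_{r,n}$ is rational for $n,m \geq 14$, and unirational for all but finitely many sizes with $n,m \geq 4$.
Section \ref{sec6} shows that frames of lines in three-space have rationally connected moduli spaces that are not stably rational.
All birational statements are over~$\CC$.

\section{The quotient and its boundary}
\label{sec2}

From now on, unless unit vectors are mentioned, we rescale frames so that $VV^T = \Id_n$ and ${\bf v}_i^T {\bf v}_i = \delta$, where $\delta = n/r$.
Then $\cF_{r,n}$ lies in the Stiefel variety $\cP_{r,n} = \{VV^T = \Id_n\}$, and the Gram matrix
$P = V^T V$ is a symmetric idempotent of rank $n$ with constant diagonal~$\delta$.

The {\em graph} of a symmetric $r \times r$-matrix $A$ has vertices $1,\ldots,r$ and an edge $\{i,j\}$
whenever $A_{ij} \not= 0$. It is known from \cite{DS, Str} that frames with connected graph are smooth points.
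We need the same argument at infinity, where idempotents degenerate to matrices of square zero.

\begin{lemma}
\label{lem:graph}
\begin{itemize}
\item[(a)] The symmetric idempotents of rank $n$ with diagonal $\delta$ and disconnected graph
form a set of dimension at most $(n-2)(m-2)$.
\item[(b)] The symmetric matrices of rank $k \geq 1$ with $A^2 = 0$ and zero diagonal form a set of
dimension at most $(k-1)(r-k-1)$. Those with disconnected graph have dimension at most $(k-1)(r-k-2)$.
\end{itemize}
\end{lemma}

\begin{proof}
The symmetric matrices of rank $k$ with $A^2 = A$ form one ${\rm O}_r$-orbit of dimension $k(r-k)$.
For $k \leq r/2$ the same holds for $A^2 = 0$, since such a matrix is a nondegenerate symmetric tensor on an isotropic $k$-space.
The infinitesimal rotation in the coordinates $i,j$ changes the diagonal of $A$ by $\pm 2A_{ij}({\bf e}_i - {\bf e}_j)$.
So the diagonal map on the orbit has rank $r-1$ at matrices with connected graph. On that locus its
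fibers have dimension $k(r-k) - (r-1) = (k-1)(r-k-1)$.

Now fix the components $C$ of the graph, together with the rank $k_C$ and the corank $l_C$ of each block.
The corresponding matrices with given diagonal have dimension at most $\sum_C (k_C-1)(l_C-1)$.
In (a), taking traces shows $k_C, l_C \geq 1$. In (b) we have $l_C \geq 1$, and a block with $k_C = 0$
has size one and contributes zero. All three bounds follow.
\end{proof}

The equations of $\cF_{r,n}$ define the Gelfand--Leray form $dV/df$ on the frames with connected graph.
Here $f$ is the list of equations, with the redundant last norm equation omitted.
Contracting with a basis of $\mathfrak{so}_n$ gives a rational $\mu$-form $\omega$ on $\cQ_{r,n}$.
Up to sign, $\omega$ is invariant under permuting the columns of $V$.

\begin{proposition}
\label{prop:canonical}
Let $n \leq m$. The variety $\cQ_{r,n}$ is irreducible of dimension $\mu$. It has a normal compactification
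$\overline{\cQ}_{r,n}$ on which $(P:1)$ is a finite morphism to projective space.
The hyperplane at infinity pulls back to $eD$, where $D$ is the reduced boundary, and ${\rm div}(\omega) = -\kappa D$.
\end{proposition}

\begin{proof}
Let $X$ be the projective closure of the set of symmetric idempotents of rank $n$. Its points $(A:s)$ satisfy
$A^2 = sA$, ${\rm trace}(A) = ns$ and ${\rm rank}(A) \leq n$. Let $\widehat X$ be the normalization of $X$ in the function
field of $\cP_{r,n}/\SO_n$. This is an irreducible double cover of dimension $nm$.

A point of rank $n$ factors as $A = V^T V$ with $VV^T = s\cdot\Id_n$, and $V$ is unique up to ${\rm O}_n$.
Consider the smooth variety
$$ Y \,=\, \bigl\{ (V,z) \,:\, {\rm rank}(V) = n ,\ \ VV^T = z^e \cdot \Id_n \bigr\}, $$
on which $(g,t) \in \SO_n \times \CC^*$ acts by $(V,z) \mapsto (tgV, t^{2/e} z)$. For odd $n$ the action is free.
For even $n$ it is free modulo its kernel $\{\pm(\Id_n,1)\}$. The quotient is smooth, and $(V^TV : z^e)$ maps it finitely onto
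the rank $n$ locus of $X$. So it is the part of $\widehat X$ over that locus.
Similar double covers of symmetric rank loci are used in \cite{OR}.

Let $Z \subset \widehat X$ be defined by the $r-1$ linear equations $A_{ii} = \delta s$ for $i < r$.
Its affine part is $\cQ_{r,n}$, and all its components have dimension at least $nm-(r-1) = \mu$. Let $Z^\circ \subset Z$ be the open set
where $A$ has rank $n$ and connected graph, and let $Y^\circ \subset Y$ be its preimage.
By the proof of Lemma~\ref{lem:graph}, the equations of $Y^\circ$ have independent differentials with respect to $V$.
So $Z^\circ$ is smooth of dimension $\mu$, and $z=0$ defines a smooth divisor on it.

The complement $Z \setminus Z^\circ$ has dimension at most $\mu-2$. In the affine part this follows from Lemma~\ref{lem:graph}~(a), since
$(n-2)(m-2) = \mu - (r-3)$. At infinity, Lemma~\ref{lem:graph}~(b) bounds the dimension of the affine cone by $\mu-1$,
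because $(k-1)(r-k-1)$ is strictly increasing for $k \leq r/2$.
Hence $\mu-1$ general hyperplanes cut $Z$ in a curve that lies in $Z^\circ$ and meets every component.
This curve is connected, by the following fact \cite[Theorem 3.3.3]{Laz}: if an irreducible projective variety maps finitely to projective space,
then any linear space of codimension less than its dimension has connected preimage.
Since $Z^\circ$ is smooth, $Z$ is irreducible.
Let $\overline{\cQ}_{r,n}$ be its normalization. This does not change $\cQ_{r,n}$, which is a local complete intersection and is smooth in codimension one.

The Gelfand--Leray form $dz \wedge dV/df$ on $Y^\circ$ has no zeros or poles. Its weight for $\CC^*$ is
$$ \frac{2}{e} + nr - 2 \binom{n+1}{2} - 2(r-1) \,\,=\,\, \frac{2}{e} + \gamma \,\,=\,\, \frac{2}{e} \cdot \kappa. $$
After division by $z^\kappa$ it is invariant. Contracting with a basis of the Lie algebra of $\SO_n \times \CC^*$ yields a constant multiple of $\omega$.
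Thus ${\rm div}(\omega) = -\kappa D$ on $Z^\circ$, and hence on $\overline{\cQ}_{r,n}$.
\end{proof}

In particular, $\cF_{r,n}$ is irreducible. Lemma \ref{lem:graph} also determines its degree, which was computed numerically
for small sizes in \cite[Table 1]{ORS}. Brysiewicz and Gesmundo \cite{BG} showed that $\deg \cP_{r,n}$ equals $2^{\binom{n+1}{2}}$
for $r \geq 2n-1$, and they gave a lattice path formula for all other $r$.

\begin{theorem}
\label{thm:degree}
Let $n \geq 3$, and let $m \geq 3$ if $n$ is even. Then $\,\deg \cF_{r,n} = 2^{r-1} \deg \cP_{r,n}$.
\end{theorem}

\begin{proof}
The variety $\cF_{r,n}$ is cut out of $\cP_{r,n}$ by $r-1$ quadrics, transversally at a general point.
By B\'ezout's Theorem it suffices to exclude components at infinity. Let $C$ be the affine cone over the part at infinity of the closure of $\cP_{r,n}$.
It is ${\rm O}_r$-invariant, has the same dimension as $\cP_{r,n}$, and satisfies $VV^T = 0$.
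We must show that the matrices $V \in C$ for which $V^TV$ has zero diagonal have dimension at most
$\dim \cP_{r,n} - (r-1) = (n-1)(r-\frac{n}{2}-1)$.

The part of $C$ where $V^TV$ has rank $k \geq 1$ fibers equivariantly over an orbit of dimension $k(r-k)$.
There, a zero diagonal has codimension at least $r-1$, by Lemma \ref{lem:graph}~(b). If $V^TV = 0$, then the row and column spaces of $V$ are
isotropic, of some dimension $j \leq n/2$. Such matrices have dimension $j(n+r-2j-1)$, which is largest for $j = \lfloor n/2 \rfloor$.
For odd $n$ the maximum is $(n-1)r/2$, and the required inequality says $m \geq 2$. For even $n$ it is $n(r-1)/2$, and the inequality
says $(n-2)(r-1) \geq n(n-1)$. This holds when $n \geq 4$ and $m \geq 3$.
\end{proof}

\begin{example} \rm
Theorem \ref{thm:degree} gives $1024$, $2048$, $4096$ and $65536$ for $\cF_{5,3}$, $\cF_{6,3}$, $\cF_{7,3}$ and $\cF_{7,4}$,
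in agreement with \cite{ORS}. The hypothesis for even $n$ is needed: the degree of $\cF_{6,4}$ reported there is $20800$, whereas
$2^5 \deg \cP_{6,4} = 22528$.
\hfill $\diamondsuit$
\end{example}

\section{Eigensteps}
\label{sec3}

In this section $n \leq m$. The {\em eigensteps} of a frame \cite{CFMPS} are the eigenvalues of the partial sums
$S_j = {\bf v}_1 {\bf v}_1^T + \cdots + {\bf v}_j {\bf v}_j^T$. For rank reasons, $(n-j)_+$ of these equal $0$
and $(j-m)_+$ equal $1$. The remaining $k_j = \min(j,n,r-j)$ eigenvalues $\lambda_{j,a}$ form {\em level} $j$.
Let $p_j(t) = \prod_a (t - \lambda_{j,a})$. We have $\sum_j k_j = nm$, and
\begin{equation}
\label{eq:trace}
\sum_a \lambda_{j,a} \,=\, \sigma_j \,:=\, j \delta - (j-m)_+ \qquad \hbox{for } j = 0,\ldots,r.
\end{equation}
The levels $0$ and $r$ are empty, so (\ref{eq:trace}) defines an affine space $\Lambda$ of dimension $\mu$.
Every real point of $\Lambda$ whose spectra interlace comes from a real frame \cite[Theorem 2]{CFMPS}.
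Haga and Pegel \cite{HP} observed that the point $\lambda_{j,a} = (n+j+1-2a)/r$, for $(j-m)_+ < a \leq \min(j,n)$,
lies in $\Lambda$, has coordinates in $(0,1)$, and interlaces strictly.
So the eigensteps of a general frame are a general point of $\Lambda$. Moreover $0 < \sigma_j < k_j$ for $0 < j < r$.

The next formula is a version of the Jacobian behind Anderson's proof of the Selberg integral \cite{And}; see also \cite{Ner}.
We write $dp$ for the wedge product of the differentials of the $\mu$ coefficients of $p_1,\ldots,p_{r-1}$ that are not fixed by (\ref{eq:trace}).

\begin{proposition}
\label{prop:form}
Up to a nonzero constant, $\omega = dp/y$, where
$$ y^2 \,=\, p_n(0)\, p_m(1) \prod_{j=1}^{r-2} {\rm Res}(p_j,p_{j+1}). $$
\end{proposition}

\begin{proof}
Let $B$ be a real symmetric matrix with simple eigenvalues $\lambda_a$, characteristic polynomial $p$, and
Vandermonde determinant $\Delta = \prod_{a<a'} (\lambda_a - \lambda_{a'})$. We either border $B$ by a column $b$ and a corner entry $c$, or we add $bb^T$ to it.
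In an eigenbasis of $B$, the new characteristic polynomial is
$$ \tilde p \,=\, (t-c)\,p - \sum_a \frac{b_a^2\, p}{t - \lambda_a} \qquad \hbox{or} \qquad
\tilde p \,=\, p - \sum_a \frac{b_a^2\, p}{t - \lambda_a}. $$
Its coefficients are affine functions of the $b_a^2$ (and $c$), with Jacobian $\pm \Delta$. Also ${\rm Res}(p,\tilde p) = \pm \Delta^2 \prod b_a^2$.
Hence Lebesgue measure in the new variables is locally a constant times $|{\rm Res}(p,\tilde p)|^{-1/2} d \tilde p$.

We apply this to the Gelfand--Leray measure on the real Stiefel manifold, near a frame with strictly interlacing eigensteps.
Constant factors are ignored. Lebesgue measure on the first $n$ columns is $\det(G)^{-1/2} dG$ times Haar measure on ${\rm O}_n$, where $G$ is their Gram matrix.
We have $\det G = |p_n(0)|$, and building $G$ by bordering produces $p_1,\ldots,p_n$. The next $m-n$ columns are rank one updates, and they produce $p_{n+1},\ldots,p_m$.

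The last $n$ columns form a square matrix $U$ with $UU^T = \Id_n - S_m$. The Gelfand--Leray measure on these matrices is $p_m(1)^{-1/2}$ times Haar measure.
So $G' = U^TU$ is uniformly distributed among the symmetric matrices with its spectrum. By Weyl's integration formula, that distribution is $dG'/dp_m$.
Building $\Id_n - G'$ by bordering, from the last column backwards, produces $p_{r-1},\ldots,p_m$.

Modulo ${\rm O}_n$, the measure is therefore $|y|^{-1} \prod_j dp_j$. Fixing the column norms is the same as fixing the sums (\ref{eq:trace}).
So $(dp/\omega)^2$ is a constant multiple of $y^2$ on an open set of smooth real points of $\cQ_{r,n}$. That set is Zariski dense.
\end{proof}

In terms of the roots, $\omega$ is a product of powers of affine functions times the volume form of $\Lambda$.
We homogenize. Let $E$ be the $(\mu+1)$-dimensional space of pairs $(\lambda,z)$ with $\sum_a \lambda_{j,a} = \sigma_j z$.
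The linear forms $\ell$ that occur, and their exponents $c_\ell$, are
\begin{equation}
\label{eq:forms}
\begin{array}{|c|c|c|c|c|} \hline
\ell & \lambda_{j,a} - \lambda_{j,b} \ \ (a<b) & \lambda_{j,a} - \lambda_{j+1,b} & \lambda_{n,a} & z - \lambda_{m,a} \\ \hline
c_\ell & 1 & -1/2 & -1/2 & -1/2 \\ \hline
\end{array}
\end{equation}
We add $z$ to this list, with the exponent that makes $\sum_\ell c_\ell = -\dim E$.
The {\em weight} of a nonzero subspace $L \subseteq E$ is
\begin{equation}
\label{eq:weight}
w(L) \,\,=\,\, {\rm codim}\, L + \sum_{\ell|_L = 0} c_\ell \,\,=\,\, - \dim L - \sum_{\ell|_L \not= 0} c_\ell .
\end{equation}
The following estimates are the heart of the paper.

\begin{theorem}
\label{thm:weights}
Let $L$ be a nonzero proper subspace of $E$.
\begin{itemize}
\item[(a)] If $z$ vanishes on $L$, then $w(L) \geq -\gamma/2$. If equality holds and $n = 3 < m$, then no coordinate $\lambda_{3,a}$ vanishes on $L$.
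\item[(b)] If $z$ does not vanish on $L$, then $w(L) > 0$.
\end{itemize}
\end{theorem}

A set of coordinates $\lambda_{j,a}$ has a {\em type} $x = (x_0,\ldots,x_r)$, where $x_j$ counts its elements in level $j$.
Thus $x_0 = x_r = 0$. We put $|x| = \sum x_j$ and
$$ q(x) \,=\, \frac{1}{2} \sum_{j=0}^{r-1} (x_{j+1} - x_j)^2 . $$
This is a positive integer for $x \not= 0$. The differences in (\ref{eq:forms}) between two elements of the set have total exponent
$$ g(x) \,=\, \sum_j \binom{x_j}{2} - \frac{1}{2} \sum_j x_j x_{j+1} \,=\, \frac{q(x) - |x|}{2}. $$

\begin{proof}[Proof of Theorem \ref{thm:weights} (a)]
Group the coordinates that are nonzero on $L$ into {\em clusters} of coordinates that agree on $L$.
Let the clusters have types $x^1,\ldots,x^N$, with sum $x \not= 0$, and let $\rho$ be the rank of these $N$ vectors.
Equations (\ref{eq:trace}) give $\dim L \leq N - \rho$.

The second difference $2k_j - k_{j-1} - k_{j+1}$ counts how many of $n$ and $m$ are equal to $j$. Hence
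$q(k) - q(k-x) = x_n + x_m - q(x)$, and
$$ \sum_{\ell|_L \not= 0} c_\ell \,\,=\,\, g(k) - g(k-x) - \sum_s g(x^s) - \frac{x_n + x_m}{2}
\,\,=\,\, - \frac{1}{2} \Bigl( q(x) + \sum_s q(x^s) \Bigr). $$
Therefore $2 w(L) \geq q(x) + 2 \rho - N$. Let $J$ be the set of levels that are the lowest level of some cluster.
Then $\rho \geq |J|$ and $N \leq \sum_{j \in J} x_j$, so
$$ 2 w(L) \,\geq\, q(x) - \sum_j (x_j - 2)_+ . $$

Each level sums to zero on $L$, so no $x_j$ equals $1$. Let $b = \max_j x_j$, so that $2 \leq b \leq n$. The sequence $x$ rises from $0$ to $b$ and returns to $0$,
and its first and last nonzero steps have size at least $2$. This gives $q(x) \geq b+2$.
For $1 \leq i \leq n$ there are $r+1-2i$ levels with $k_j \geq i$. Hence
$\sum_j (x_j-2)_+ \leq \sum_{i=3}^b (r+1-2i) = (b-2)(r-b-2)$, and
$$ -2w(L) \,\leq\, (b-2)(r-b-3) - 4 . $$
The right side increases by $r-2b \geq 0$ in passing from $b-1$ to $b$, and it equals $\gamma$ for $b=n$.
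For $n = 3 < m$, equality forces $b=3$ and $x_j = 3$ whenever $k_j = 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights} (b)]
Call a coordinate {\em frozen} if it agrees with $0$ or with $z$ on $L$. Let $u$ and $u'$ be the types of these two sets.
Since $q(u) \geq \max_j u_j$, and likewise for $u'$, the number
$$ \varepsilon \,=\, q(u) - u_n + q(u') - u'_m $$
is nonnegative. Group the other coordinates into clusters as before, with types $x^1,\ldots,x^N$ of rank $\rho$.
Now $\dim L \leq 1+N-\rho$, and the forms that vanish on $L$ have total exponent $\frac{1}{2}(\sum_s q(x^s) + \varepsilon - nm)$. Therefore
\begin{equation}
\label{eq:first}
2w(L) \,\geq\, nm - 2(r-1) - 2N + 2\rho + \sum_s q(x^s) + \varepsilon .
\end{equation}

We encode the clusters by a multigraph on the vertices $1,\ldots,r$. For each $s$, each $i \geq 1$, and each maximal interval $[a,b-1]$ in $\{j : x^s_j \geq i\}$,
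draw an edge from $a$ to $b$. The cluster $s$ gives $\frac12 \sum_j |x^s_{j+1} - x^s_j| \leq q(x^s)$ edges, and the indicator vectors of their intervals add up to $x^s$.
Suppose that the graph has $N'$ edges and $c$ components. The indicator vectors have rank $r-c$, so $r-c \leq \rho + N' - N$.

Let $f_j$ be the number of frozen coordinates in level $j$, and let $o_j$ be the number of edges with $a < j < b$.
Let $f$ and $o$ be their sums. Counting all coordinates gives $nm = f + N' + o$. So (\ref{eq:first}) implies
\begin{equation}
\label{eq:second}
2 w(L) \,\geq\, f + o + \varepsilon - 2(c-1).
\end{equation}
If $c = 1$, this is positive unless $f = o = 0$. In that case no coordinate is frozen and no cluster meets two adjacent levels.
Then no form with negative exponent vanishes on $L$, and $w(L) \geq {\rm codim}\, L > 0$.

Let $c \geq 2$. No vertex $j$ is isolated. Otherwise $x^s_j = x^s_{j-1}$ for all $s$, so $\sigma_j - \sigma_{j-1}$ would be an integer, although $0 < \delta < 1$.
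Let $R$ be the set of largest vertices of the components, omitting $r$. Let $R'$ be the set of smallest vertices, omitting $1$.
These are disjoint subsets of $\{2,\ldots,r-1\}$, each of size $c-1$. No edge starts at a vertex of $R$ and none ends at a vertex of $R'$. Hence
\begin{equation}
\label{eq:ends}
f_j + o_j = k_j \quad \hbox{for } j \in R, \qquad \qquad f_{j-1} + o_j = k_{j-1} \quad \hbox{for } j \in R'.
\end{equation}
We have $k_j \geq 2$ for $2 \leq j \leq r-2$. Adding up (\ref{eq:ends}) gives
$$ 2f + o \,\geq\, 4(c-1) - \beta, $$
where $\beta \in \{0,1,2\}$ counts how many of the statements $r-1 \in R$ and $2 \in R'$ are true.
If $r-1 \in R$, then edges ending at $r-1$ and at $r$ exist and lie in different components. They start at distinct vertices $\leq r-2$, so $o_{r-2}, o_{r-1} \geq 1$.
Likewise, $2 \in R'$ implies $o_2, o_3 \geq 1$. Since $r \geq 5$, it follows that $o > \beta$ whenever $o > 0$.
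In that case $f + o > 2(c-1)$, and we are done.

Finally, let $o = 0$. Then $\beta = 0$ and the components are intervals, so $R$ contains no two consecutive numbers. By (\ref{eq:ends}) we have $f \geq 2(c-1)$.
Suppose that equality holds. Then the frozen coordinates are exactly those in the levels $j \in R$, and $k_j = 2$ for these levels.
Since $0 < \sigma_j < 2$, both $u$ and $u'$ equal the indicator vector of $R$. So $\varepsilon = 2|R| - u_n - u_m$.
This is zero only if $R = \{n\} = \{m\}$. But then $n = m = k_n = 2$, contradicting $r \geq 5$. Hence (\ref{eq:second}) is positive.
\end{proof}

\section{General type, Calabi--Yau and Fano}
\label{sec4}

We keep the assumption $n \leq m$. Let $K$ be the function field of $\cQ_{r,n}$, and let $\nu$ be the order of vanishing
along a prime divisor on some smooth model of $K$. Consider the integers
$$ a(\nu) \,=\, 1 + {\rm ord}_\nu(\omega) \qquad \hbox{and} \qquad h(\nu) \,=\, - \min_{i,j} \nu(P_{ij}) \,\geq\, 0. $$
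By Proposition \ref{prop:canonical}, $h(\nu)$ is the order of the Cartier divisor $eD$ at $\nu$.
The next lemma passes from subspaces to valuations, as in the computation of log canonical thresholds of hyperplane arrangements \cite{Mus}.

\begin{lemma}
\label{lem:val}
We have $a(\nu) \geq -\gamma \, h(\nu)/2$. If $h(\nu) = 0$, then $a(\nu) \geq 1$.
If $(r,n) = (8,3)$ and $a(\nu) = h(\nu)$, then $h(\nu)$ is even.
\end{lemma}

\begin{proof}
Write $h = h(\nu)$. If $h > 0$, we permute the columns so that $\nu(P_{12}) = -h$.
Extend $\nu$, with rational values, to the finite extension of $K$ generated by the eigensteps.
Setting $z=1$ embeds the dual space $E^*$ into this field. The eigensteps are eigenvalues of principal submatrices of $P$, so $\nu(\lambda_{j,a}) \geq -h$.
Those in level $2$ are $\delta \pm P_{12}$. Hence the minimum of $\nu$ on $E^*$ is exactly $-h$.

For $\theta \geq 0$, let $L_\theta \subseteq E$ be the common kernel of all $\ell \in E^*$ with $\nu(\ell) + h > \theta$.
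This subspace is nonzero, and $z$ vanishes on it if and only if $\theta < h$.
Choose a basis $\ell_0,\ldots,\ell_\mu$ of $E^*$ adapted to the filtration by $\nu$. By Proposition~\ref{prop:form}, up to a constant,
$$ \omega \,\,=\,\, \ell_0 \ell_1 \cdots \ell_\mu \cdot \prod_\ell \ell^{\,c_\ell} \cdot
d\log (\ell_1/\ell_0) \wedge \cdots \wedge d\log (\ell_\mu/\ell_0). $$
A wedge product of logarithmic differentials has at most a simple pole. In a finite extension, $1 + {\rm ord}(\omega)$ is multiplied by the ramification index, just as $\nu$ is.
Using $\sum c_\ell = -(\mu+1)$, we obtain
$$ a(\nu) \,\,\geq\,\, \sum_{i=0}^\mu (\nu(\ell_i)+h) + \sum_\ell c_\ell\, (\nu(\ell)+h) \,\,=\,\, \int_0^\infty w(L_\theta)\, d\theta . $$
Since $w(E) = 0$, Theorem \ref{thm:weights} gives the first claim.

Let $h = 0$. If $L_0 \not= E$, then the integral is positive. If $L_0 = E$, then $y$ is a unit at $\nu$ and the coefficients of the $p_j$ are regular.
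So $\omega = dp/y$ is regular. In both cases $a(\nu) \geq 1$.

For $(r,n) = (8,3)$ we have $\gamma = -2$. If $a(\nu) = h$, then $h > 0$ and equality holds for $L_0$ in Theorem~\ref{thm:weights}~(a).
So all three $\lambda_{3,a}$ have valuation $-h$. Their product is the square of $\det({\bf v}_1,{\bf v}_2,{\bf v}_3) \in K$. Hence $3h$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:canonical}, the log discrepancy of $\overline{\cQ}_{r,n}$ at $\nu$ is
$$ a(\nu) + \frac{\kappa}{e}\, h(\nu) \,\,=\,\, \Bigl( a(\nu) + \frac{\gamma}{2}\, h(\nu) \Bigr) + \frac{h(\nu)}{e}. $$
This is positive by Lemma \ref{lem:val}. So the singularities are log terminal.

For $n = 2,3,4$ we have $\kappa = -1,\ m-6,\ m-4$ respectively, and $\kappa > 0$ for $n \geq 5$. So the cases (a), (b), (c) are those with $\kappa < 0$, $\kappa = 0$, $\kappa > 0$.
In case (c), the anticanonical class is ample. In case (b), the canonical class is trivial and the log discrepancies are positive integers, so the singularities are canonical.

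In case (a) we have $\gamma \leq -2$, with equality only for $(r,n) = (8,3)$. We claim that $2(a(\nu) - 1) \geq h(\nu)$ for all $\nu$.
For $h(\nu) = 0$ this is in Lemma \ref{lem:val}, and for $h(\nu) \geq 2$ it follows from $a(\nu) \geq h(\nu)$.
For $h(\nu) = 1$ we need $a(\nu) \geq 2$. This follows from the first statement of the lemma if $\gamma \leq -3$, and from the last if $\gamma = -2$.
The claim shows that $\omega^{\otimes 2}$ and all $P_{ij}\, \omega^{\otimes 2}$ are regular on a smooth projective model.
Their ratios define a generically finite map, so that model is of general type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rc}]
A Fano variety with log terminal singularities is rationally connected \cite{Zha}. So is the total space of a fibration with rationally connected base and general fiber \cite{GHS}.
The fibers of $\cF_{r,n} \rightarrow \cQ_{r,n}$ are copies of the rational variety $\SO_n$. This settles case (c).
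In cases (a) and (b), a smooth model of $\cQ_{r,n}$ has a nonzero pluricanonical form, so it is not uniruled.
The list (\ref{eq:list}) results from $\cQ_{r,n} \simeq \cQ_{r,m}$.
\end{proof}

\begin{remark} \rm
In the exceptional cases, every rational curve through a very general frame consists of rotations of that frame.
Moreover, no formula in rational functions can produce an open set of smooth real frames, since such a set is Zariski dense.
\end{remark}

\section{Rational parametrizations}
\label{sec5}

It is not known whether rationally connected varieties are always unirational. For most funtf varieties we can give a parametrization directly.

\begin{theorem}
\label{thm:rational}
\begin{itemize}
\item[(a)] If $n, m \geq 14$, then $\cF_{r,n}$ is rational.
\item[(b)] If $n \geq 4$ and $r \geq n^2+2n-2$, then $\cF_{r,n}$ and $\cF_{r,m}$ are unirational.
\end{itemize}
Thus, for all but finitely many $(r,n)$ with $n,m \geq 4$, the funtf variety $\cF_{r,n}$ and all fradeco varieties $\mathcal{T}_{r,n,d}$ are unirational.
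\end{theorem}

In both parts we move along isotropic directions, where the quadratic equations become linear.
For subspaces $U,W \subset \CC^r$, let $U \circ W$ be the span of the coordinatewise products $u \circ w$.
Let $H \subset \CC^r$ be the hyperplane of vectors with coordinate sum zero.

\begin{lemma}
\label{lem:hadamard}
Let $k = \lfloor n/2 \rfloor$ and $l = \lfloor m/2 \rfloor$ be at least $7$. There is an isotropic subspace $U \oplus W \subset \CC^r$
with $\dim U = k$, $\dim W = l$ and $U \circ W = H$.
\end{lemma}

\begin{proof}
We may assume $k \leq l$. Let $\zeta$ be a primitive $2r$-th root of unity and $\phi_i = (\zeta^{(2i+1)j})_{j=1}^r$.
The product $\phi_i \circ \phi_{i'}$ is the character of $\ZZ/r$ with frequency $i+i'+1$.
Write $r = 2t+2$ or $r = 2t+5$, and let $I = \{0,\ldots,t\}$ and
$$ A = \{0,1,2,t-2,t-1,t\}, \qquad B = (3\ZZ \cap [0,t]) \cup \{t-2,t-1,t\}. $$
If $r$ is odd, add $t+3$ to both $I$ and $A$. The $\phi_i$ with $i \in I$ span an isotropic space $L$ of dimension $\lfloor r/2 \rfloor \geq k+l$.
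We have $A + B = \{0,\ldots,r-2\}$, so the products $\phi_i \circ \phi_{i'}$ with $i \in A$ and $i' \in B$ span $H$.
Moreover $|A| \leq 7 \leq k$, and $|B| = \lfloor t/3 \rfloor + 3 \leq l$ because $t \leq 2l$ and $l \geq 7$.
Hence $U \circ W = H$ holds for some subspaces $U,W \subset L$ of dimensions $k$ and $l$. It then holds for general ones, and these satisfy $U \cap W = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
(a) In a hyperbolic basis of $\CC^n$, a point of $\cP_{r,n}$ consists of two $k \times r$-matrices $Z,Y$ with $ZZ^T = YY^T = 0$ and $ZY^T = \Id_k$.
For odd $n$ there is one more row $\eta$, a unit vector orthogonal to $Z$ and $Y$. For even $n$ we put $\eta = 0$.
The vector of squared column norms is $2 \sum_a Z_a \circ Y_a + \eta \circ \eta$.

The variety $\mathcal{B}$ of pairs $(Z,\eta)$ is rational. Indeed, given the previous rows, each row ranges over an irreducible quadric,
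and this has a smooth rational point by Witt's Theorem. Over the function field of $\mathcal{B}$, Witt's Theorem also provides one completion $Y_0$, and
an $m \times r$-matrix $\Xi$ whose rows are a basis of the orthogonal complement of $Z,Y_0,\eta$. We can arrange that the first $l$ rows $\Xi_1$ span an isotropic space.
With $J = \Xi\, \Xi^T$, all completions are given, each exactly once, by
\begin{equation}
\label{eq:param}
Y \,=\, Y_0 + T\, \Xi + \bigl(S - \tfrac{1}{2} TJT^T \bigr) Z,
\end{equation}
where $T$ is a $k \times m$-matrix and $S$ is a skew-symmetric $k \times k$-matrix. This identifies a dense open subset of $\cP_{r,n}$ with $\mathcal{B}^\circ$ times an affine space,
for some open $\mathcal{B}^\circ \subset \mathcal{B}$.

Write $T = (T_1, T_2)$, where $T_1$ has $l$ columns. Since $\Xi_1 \Xi_1^T = 0$, the expression (\ref{eq:param}) is affine-linear in $T_1$.
So are the $r-1$ norm equations. At $T_2 = 0$, their linear part has image $Z \circ \Xi_1 \subseteq H$, where matrices stand for their row spaces.

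The group ${\rm O}_r$ acts transitively on pairs $(U,W)$ of dimensions $k,l$ whose direct sum is isotropic.
So Lemma \ref{lem:hadamard} gives a point of $\cP_{r,n}$ whose kernel contains an isotropic $l$-space $W$ with $Z \circ W = H$.
This condition is open, so we may take that point to lie over some $b \in \mathcal{B}^\circ$.
Now transform $(Y_0,\Xi)$ by a constant change of basis that fixes $Z,\eta$ and preserves all inner products. We may take $J$ to be constant, and then
Witt's Theorem lets us achieve that $\Xi_1$ spans $W$ at $b$.
Hence the norm equations have rank $r-1$ in $T_1$ for general $(Z,\eta,S,T_2)$.
A nonempty open subset of the irreducible variety $\cF_{r,n}$ is therefore a bundle of affine spaces over a rational variety.

(b) Here we use unit vectors, and $i = \sqrt{-1}$. For $g \in \SO_n$ and $c^2+s^2 = 1$, put
$$ v = g {\bf e}_1, \qquad v' = g(c\,{\bf e}_1 + s\, {\bf e}_2), \qquad u = g({\bf e}_3 + i{\bf e}_4), \qquad w = v + iv'. $$
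A general pair of unit vectors has the form $(v,v')$. For every $t$, both $v+tu$ and $v'+itu$ are unit vectors, and their contribution to $VV^T$ is
$$ vv^T + v'v'^T + t\,(uw^T + wu^T). $$
The traceless symmetric matrices form an irreducible $\SO_n$-module of dimension $N = \binom{n+1}{2}-1$. So $N$ general matrices $uw^T + wu^T$ are a basis.
Take $N$ such pairs of columns and $r-2N$ further unit vectors. Tightness is a linear system in $t_1,\ldots,t_N$ with a unique solution.
This defines a rational map from a rational variety to $\cF_{r,n}$.

The first $r-n$ columns of a general frame are general unit vectors. Indeed, real unit vectors close to a funtf of length $r-n$ can be completed to one of length $r$,
by the Schur--Horn Theorem. Since $r - n \geq 2N$, a general frame lies in the image of our map, with $t_1 = \cdots = t_N = 0$. So $\cF_{r,n}$ is unirational.

Finally, consider the matrices in $\SO_r$ whose first $n$ rows form a rescaled funtf. Their last $m$ rows do so as well.
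By Witt's Theorem, this variety is birational to both $\cF_{r,n} \times \SO_m$ and $\cF_{r,m} \times \SO_n$. So $\cF_{r,m}$ is unirational too.
The last assertion holds because $\mathcal{T}_{r,n,d}$ is dominated by $\cF_{r,n} \times \PP^{r-1}$.
\end{proof}

\begin{remark} \rm
We have not decided unirationality in the Fano cases with $n=3$ or $m=3$, nor in the finitely many others not covered by Theorem \ref{thm:rational}.
Our parametrizations use $\sqrt{-1}$, and we make no claim about parametrizations with real coefficients in the Fano cases.
\end{remark}

\section{Frames in three-space}
\label{sec6}

A tensor decomposition depends only on the lines spanned by the frame vectors. This is why \cite{ORS} works with the projective funtf variety
$\mathcal{G}_{r,n}$, which is birational to $\cF_{r,n}/\{\pm 1\}^r$. We close by showing that, for $n=3$, its quotient
$\mathcal{M}_r = \cF_{r,3}/(\SO_3 \times \{\pm 1\}^r)$ carries the obstruction to rationality found by Artin and Mumford \cite{AM}.

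\begin{theorem}
\label{thm:brauer}
If $r \geq 26$ is not divisible by $3$, then $\mathcal{M}_r$ is rationally connected but not stably rational.
\end{theorem}

\begin{proof}
Rational connectedness follows from Corollary \ref{cor:rc}. A block of $P$ has integer trace, so every frame has connected graph. Hence $\cF_{r,3}$ is smooth.
A rotation that fixes all $r$ lines acts on them with the same sign, again by connectedness, so it is the identity.
Thus $\mathcal{M}_r$ is smooth and carries an $\SO_3$-torsor. Let $\alpha$ be the Brauer class of the associated conic over $K = \CC(\mathcal{M}_r)$.
The unramified Brauer group of a stably rational complex variety is zero \cite{CTS}. So it suffices to show that $\alpha$ is unramified and nonzero.

Over $K$, the torsor gives a ternary quadratic form of discriminant $1$, and $r$ lines whose orthogonal projections add up to $\frac{r}{3}\,\Id_3$.
Suppose that $\alpha$ ramifies at a discrete valuation with uniformizer $\pi$. Then the form can be written as
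$$ u x_1^2 + \pi\, (a x_2^2 + b x_3^2), $$
where $u,a,b$ are units and $-ab$ is not a square in the residue field. On any vector, the first summand is zero or has even valuation, and the second is zero or has odd valuation.
The $(1,1)$-entry of the projection onto that vector is the first summand divided by the sum. So this entry has residue $0$ or $1$.
But $r$ such residues cannot add up to $r/3$. Hence $\alpha$ is unramified.

Let $s = \lfloor r/3 \rfloor$, so that $r - 2s \geq 10$. Take $\xi \in \RR^3$ and $\eta \in \RR^2$ with $2|\xi|^2 = 2|\eta|^2 = \frac{r}{3} - s$. The ten unit vectors
$$ \bigl(\sqrt{1-\xi_i^2},\, \pm \xi_i,\, 0 \bigr) \quad (i = 1,2,3), \qquad
\bigl(\sqrt{1-\eta_j^2},\, 0,\, \pm \eta_j \bigr) \quad (j = 1,2), $$
together with $r-2s-10$ copies of ${\bf e}_1$ and $s$ copies each of ${\bf e}_2$ and ${\bf e}_3$, form a funtf.
The four diagonal rotations act on its labeled lines by $(\xi,\eta) \mapsto (\pm \xi, \pm \eta)$.
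We obtain a continuous map $\RR\PP^2 \times \RR\PP^1 \rightarrow \mathcal{M}_r$. The torsor pulls back to the one given by the sum of the three nontrivial real line bundles.
If $\tau_1,\tau_2$ generate the mod $2$ cohomology of the two factors, then its third Stiefel--Whitney class is
$$ \tau_1 \tau_2 (\tau_1+\tau_2) \,=\, \tau_1^2 \tau_2 \,\not=\, 0. $$
Suppose that $\alpha = 0$. The Brauer group of a smooth variety injects into that of its function field \cite{CTS}, so the conic bundle on $\mathcal{M}_r$ would be the projectivization of a vector bundle.
Then $w_2$ would lift to an integral class, and $w_3 = {\rm Sq}^1 w_2$ would vanish. This contradiction shows that $\alpha \not= 0$.
\end{proof}

\end{document}
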